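\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Hd}{{H^{-1}}}
\newcommand{\Hs}{{H^1_0}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ind}[1]{\mathbf{1}_{#1}}
\newcommand{\Glo}{\underline{\Gamma}}
\newcommand{\Gup}{\overline{\Gamma}}
\newcommand{\BTW}{\phi_{\mathrm{BTW}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\osc}{osc}
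\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Criticality of the stationary states\\ of singular-degenerate porous media equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stochastic porous media equations of self-organised criticality are shown to organise themselves into a critical state. In any dimension and for any spatially homogeneous additive noise, the subcritical region of a stationary state is a null set if and only if the noise has infinite variance. This covers space-time white noise on an interval. The Bak--Tang--Wiesenfeld state is then exactly critical almost everywhere, and its excess mass is a singular measure. For scale-invariant noise, criticality is approached at a polynomial rate on small scales. For slow driving with short-range correlations, it emerges in the large-volume limit if and only if $d\le2$. The proofs use Lyapunov functions built from obstacle problems.
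\end{abstract}

\section{Introduction}
The subject of this article is the structure of the stationary states of
\begin{equation}\label{spde}
\d X_t\in\Delta\phi(X_t)\,\d t+\d W_t,\qquad X_0=x_0,
\end{equation}
on a smooth bounded domain $\cO\subset\R^d$, where $\phi(X)$ vanishes on the boundary. The noise is centred, Gaussian, white in time and homogeneous in space. The main examples of $\phi$ are the maximal monotone extensions of
\begin{equation}\label{graphs}
\phi_{\mathrm Z}(s)=s\Ind{\{|s|>1\}},\qquad \BTW(s)=\sgn(s)\Ind{\{|s|>1\}},\qquad \phi_{\mathrm S}(s)=\sgn(s)(|s|-1)_+ .
\end{equation}
The first two give continuum versions of the sandpiles of Zhang \cite{Zhang} and of Bak, Tang and Wiesenfeld \cite{BTW}. The third gives the two-phase Stefan problem. A point is called subcritical, critical or supercritical according to whether $|X|<1$, $|X|=1$ or $|X|>1$ there.

Self-organised criticality is the hypothesis that random driving takes such a system to its threshold, although no parameter has been tuned. As a first step towards testing it in the continuum, Neu{\ss} \cite{Neuss} proved that the Zhang equation on an interval has a unique invariant measure, if the noise is function-valued and non-degenerate. This leaves open the question for which the equations were introduced (cf.\ \cite[Section 1.2]{NeussSVI}): is the stationary state critical?

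There is no evident reason why it should be. Every state with values in $[-1,1]$ is an equilibrium of the deterministic equation, and the noise has no preferred direction. Nevertheless, we prove the following.
\begin{enumerate}[(i)]
\item The subcritical region of a stationary state has measure zero precisely when the noise is not function-valued. In the BTW case, the state then equals $\pm1$ almost everywhere, up to a singular measure (Theorem \ref{thm:iff}).
\item The subcritical part of the coarse-grained state is exponentially small in the number of scales on which the noise acts (Theorem \ref{thm:rate}). For scale-invariant noise, this gives power-law bounds, and the excess mass of the BTW state is carried by a set of dimension less than $d$ (Corollary \ref{cor:riesz}).
\item For noise with short-range correlations, the classical limit of slow driving and large volume is critical for $d=1,2$, and it is not for $d\ge3$ (Theorem \ref{thm:volume}).
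\end{enumerate}

The natural attempt would be to apply It\^o's formula to $\int\Phi(X)$, with $\Phi''$ supported in $(-1,1)$. For rough noise, the It\^o correction is then formally infinite on the subcritical region. However, the dissipation is infinite as well, and nothing follows. We get around this with two convex functionals $\Psi_1,\Psi_2$ on $\Hd$, both defined by obstacle problems. A maximum principle shows that the drift decreases $2\Psi_2-\Psi_1$, so the dissipation never has to be estimated. On the other hand, $\Psi_2$ is built to have a much smaller It\^o correction than $\Psi_1$ wherever the state is subcritical and looks constant over a range of scales. Such places must therefore be rare. In other words, a subcritical local average keeps fluctuating when the scale is refined, by an amount comparable to its distance from the threshold. Since local averages behave like a martingale in the scale, they are driven to the threshold.

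The exponents that we obtain are not explicit, and we do not determine the distribution of avalanche sizes.

\subsection{Literature}
Equations of type \eqref{spde} were proposed as sandpile models in the physics literature, see e.\,g.\ \cite{DG}. For their well-posedness, we refer to \cite{GT,GR,NeussSVI}. Ba\v{n}as, Gess and Neu{\ss} \cite{BGN} derived the one-dimensional Zhang equation with space-time white noise as the scaling limit of a weakly driven sandpile, and they observed power laws numerically. Thus, rough noise is the case that arises from the discrete model.

Invariant measures have been studied in \cite{Neuss} for the Zhang equation, in \cite{BD,GSZZ} for the Stefan problem, and in \cite{GT,DGT} for other singular or degenerate diffusions. These works address existence, uniqueness and convergence. The occurrence of subcritical (``mushy'') regions in a stochastic Stefan problem is investigated numerically in \cite{DKL}. For power-law nonlinearities and white noise, anomalous scaling of the stationary state is predicted in \cite{BFLR} by non-rigorous methods.

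The closest rigorous results are those of Barbu, Da Prato and R\"ockner \cite{BDR}, Barbu and R\"ockner \cite{BR} and Gess \cite{Gess} on convergence to the critical state. There, the noise is multiplicative and vanishes at the critical state, which is absorbing. Here, the noise never switches off, and it is the cause of criticality. To our knowledge, criticality has not been proved before for \eqref{spde} with any additive Wiener noise. For recent progress on a particle model, see \cite{HJJM}.

Some of our tools are classical. Obstacle problems describe the stabilisation of divisible sandpiles \cite{LP}, and the computation of their second variation goes back to \cite{Mignot}. Fractional moments are a standard way to detect the degeneration of multiplicative cascades \cite{KP}. The dichotomy in (iii) resembles the one between clustering and coexistence in the voter model \cite{HL}.

\subsection{Structure of the paper}
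Section \ref{sec:setting} contains the assumptions, the results and an outline of the argument. Section \ref{sec:proofs} develops the lemmas and ends with the proofs of the theorems. The appendices contain the construction of solutions and an It\^o formula for obstacle functionals.

\subsection{Notation}
Function spaces and integrals refer to $\cO$ unless stated otherwise. The norm of $L^p$ is $\norm{\cdot}_p$, the space $\Hs$ carries the norm $\norm{\nabla\cdot}_2$, and $\ip{\cdot}{\cdot}$ is its pairing with $\Hd$. For $\ell>0$, let
\[
\norm{f}_{(\ell)}^2=\int f^2+\ell^2|\nabla f|^2,\qquad K_\ell=(1-\ell^2\Delta)^{-1}:\Hd\to\Hs .
\]
We regard $K_\ell u$ as the average of $u$ on the scale $\ell$. Note that $\ip{u}{K_\ell u}$ is the square of the norm dual to $\norm{\cdot}_{(\ell)}$. It decreases in $\ell$ and is at most $\norm{u}_2^2$.

If $u$ is a finite signed measure, $u^a$ denotes the density of its absolutely continuous part, and the measure
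\[
\zeta(u)=(u-1)_++(u+1)_-
\]
is called its excess mass. Here $1$ stands for Lebesgue measure, and both positive and negative parts are non-negative. We write $[s]_z=(s\wedge z)\vee(-z)$, and $\av_Q f$ for the mean of $f$ over a cube $Q$. The concentric cube of triple side length is $3Q$. Unless stated otherwise, constants $c,C>0$ depend only on $d$, and constants $C_\cO$ depend only on $\cO$.

\section{Setting and main results}\label{sec:setting}
Let $\phi$ be an odd maximal monotone graph with domain $\R$, such that $\phi(s)=\{0\}$ for $|s|<1$ and, for some $C_\phi$,
\begin{equation}\label{ass}
1\wedge(|s|-1)\le|p|\le C_\phi|s|\qquad\text{for all }s\in\R,\ p\in\phi(s).
\end{equation}
The three graphs in \eqref{graphs} are admissible. We will often use the consequence
\begin{equation}\label{ps}
ps\ge|p|\vee(|s|-1)_+\qquad\text{for }p\in\phi(s).
\end{equation}

Let $\nu\ne0$ be a symmetric Borel measure on $\R^d$ with $\int(1+|k|^2)^{-1}\nu(\d k)<\infty$. The noise $W$ is the centred Gaussian process with
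\[
\E\,\ip{W_t}{f}\ip{W_s}{g}=(t\wedge s)\int_{\R^d}\hat f\,\overline{\hat g}\,\d\nu,\qquad \hat f(k)=\int_{\R^d}e^{-ik\cdot x}f(x)\,\d x .
\]
Its restriction to $\cO$ is a Wiener process in $\Hd$, by Lemma \ref{lem:noise} below. Its pointwise variance at time $1$ is $\nu(\R^d)$, so it takes values in $L^2$ exactly if $\nu$ is finite. We measure the noise on the scale $\ell$ by
\[
q(\ell)=\int_{\R^d}\frac{\nu(\d k)}{1+\ell^2|k|^2},\qquad \sigma(\ell)=\ell^2q(\ell).
\]
As $\ell\downarrow0$, we have $q(\ell)\uparrow\nu(\R^d)$ and $\sigma(\ell)\downarrow0$.

We call the data \emph{regular} if $x_0\in L^2$ and $\nu$ has compact support, so that $W$ is smooth in space. In this case, there are progressively measurable $X,p\in L^2(\Omega\times(0,T)\times\cO)$, for every $T$, with $X\in L^2(\Omega;C([0,T];\Hd))$ and
\begin{equation}\label{weak}
p\in\phi(X)\ \text{ a.\,e.},\qquad \ip{X_t-x_0-W_t}{f}=\int_0^t\!\!\int p\,\Delta f\quad\text{for }f\in H^2\cap\Hs .
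\end{equation}
For general $\nu$ and $x_0\in\Hd$, the solution of \eqref{spde} is the limit of such processes in $L^2(\Omega;C([0,T];\Hd))$, where $x_0$ is approximated from $L^2$ and $W$ is cut off at frequencies $|k|\le N$. This is the limit solution of \cite{GT}, and it agrees with the solutions of \cite{Neuss,BGN}.

As recalled in Appendix \ref{app:sol}, $X_t$ is a finite measure for almost all $(\omega,t)$, and every invariant probability measure $\mu$ is concentrated on finite measures. For $\phi_{\mathrm Z}$ and $\phi_{\mathrm S}$, these measures are $L^2$ functions, so that $u=u^a$. Invariant measures exist for $\phi_{\mathrm Z}$ and $\phi_{\mathrm S}$ in every dimension, and for every $\phi$ if $d=1$. Their uniqueness is not needed.

\begin{thm}\label{thm:iff}
Let $\mu$ be an invariant probability measure of \eqref{spde}. Then
\[
\mu\big(|u^a|\ge1\text{ almost everywhere in }\cO\big)=1\quad\Longleftrightarrow\quad\nu(\R^d)=\infty .
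\]
Assume from now on that $\nu(\R^d)=\infty$. If $\phi=\BTW$, then $|u^a|=1$ almost everywhere for $\mu$-almost all $u$, and the singular part of $u$ is non-zero with positive probability.

Moreover, criticality sets in instantly. For every $x_0\in L^2$, we have $|X_t^a(x)|\ge1$ for almost all $(\omega,t,x)$, with equality if $\phi=\BTW$.
\end{thm}

\begin{Rem}
The scaling limit of \cite{BGN} is \eqref{spde} with $d=1$, $\phi=\phi_{\mathrm Z}$, $\nu=\d k/2\pi$ and an additional constant drift. On bounded time intervals, Girsanov's theorem removes this drift. Hence that scaling limit satisfies $|X|\ge1$ almost everywhere.
\end{Rem}

The next result is quantitative. It uses the following count of the scales on which the noise acts.

\begin{Def}
A \emph{ladder} of length $n$ is a sequence $1\ge\ell_0>\dots>\ell_n>0$ with $\sigma(\ell_0)\le1$ and
\[
\sigma(\ell_{j+1})\le\tfrac12\sigma(\ell_j),\qquad q(\ell_{j+1})\ge2q(\ell_j)\qquad\text{for }0\le j<n .
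\]
Let $n(\ell)$ be the greatest length of a ladder with $\ell_n\ge\ell$, and let $n(\ell)=0$ if there is none.
\end{Def}

The two conditions imply $\ell_{j+1}\le\ell_j/2$. If $\nu(\R^d)=\infty$, there is an infinite ladder.

\begin{thm}\label{thm:rate}
There is $\gamma=\gamma(d)>0$ such that, for all $\phi$ and $\nu$, every invariant probability measure $\mu$ and every $\ell>0$,
\begin{equation}\label{main}
\iint\sqrt{(1-|K_\ell u|)_+}\;\d x\,\mu(\d u)\le C_\cO\,2^{-\gamma n(\ell)} .
\end{equation}
If $\phi=\BTW$, then in addition
\begin{equation}\label{mainB}
\iint\sqrt{K_\ell\zeta(u)}\;\d x\,\mu(\d u)\le C_\cO\big(1+\E\norm{W_1}_\Hd^2\big)\,2^{-\gamma n(\ell)} .
\end{equation}
\end{thm}

In the following corollary, $\alpha=d=1$ is the case of space-time white noise.

\begin{Cor}\label{cor:riesz}
Let $\nu$ be a positive multiple of $|k|^{\alpha-d}\d k$ with $0<\alpha<2$, and put $\beta=\gamma\min\{\alpha,2-\alpha\}$. Let $\mu$ be an invariant probability measure. The following holds for small $\ell$, with constants independent of $\ell$.
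\begin{enumerate}[(i)]
\item We have $\iint(1-|K_\ell u|)_+\,\d x\,\mu(\d u)\le C\ell^\beta$. If $\alpha<2/3$, this integral is at least $c\ell^\alpha$.
\item If $\phi=\BTW$, then $\zeta(u)$ is $\mu$-almost surely carried by a set of Hausdorff dimension at most $d-\beta$. It is intermittent, in the sense that
\[
\iint(K_\ell\zeta(u))^s\,\d x\,\mu(\d u)\ge c\,\ell^{-2\beta(s-1)}\qquad\text{for every }s>1.
\]
\end{enumerate}
\end{Cor}

The constant in \eqref{main} does not depend on the noise. Therefore the estimate also applies to function-valued noise on large domains.

\begin{thm}\label{thm:volume}
Let $\nu$ have a bounded and integrable density, which is continuous and positive at $0$. Let $\mu_{L,\eps}$ be invariant probability measures of \eqref{spde} on the domain $L\cO$ with noise $\eps W$. Define the mean distance from criticality by
\[
\Theta(L,\eps)=\frac1{|L\cO|}\int\!\!\int_{L\cO}\big||K_1u|-1\big|\,\d x\,\mu_{L,\eps}(\d u),
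\]
where $K_1$ refers to $L\cO$. There are $\gamma',c,C>0$, depending only on $\nu$ and $\cO$, such that for large $L$
\[
\limsup_{\eps\to0}\Theta(L,\eps)\le\begin{cases}CL^{-\gamma'}&\text{if }d=1,\\ C(\log L)^{-\gamma'}&\text{if }d=2,\end{cases}
\qquad\qquad\inf_{\eps>0}\Theta(L,\eps)\ge c\quad\text{if }d\ge3 .
\]
\end{thm}

Let us outline the proof of Theorem \ref{thm:rate}. We truncate the state to $[-1,1]$, average it on the scale $R$, and let $\cV_R$ be the integral of the square root of its distance from $\pm1$. By concavity, $\cV_R$ decreases under refinement, up to boundary terms. It loses a fixed proportion wherever the finer averages fluctuate (Lemma \ref{lem:decr}). We call the remaining places good. We then construct $\Psi_1,\Psi_2$ and deduce from the equation that their It\^o corrections satisfy $\Gamma_1\le2\Gamma_2$ on average (Lemma \ref{lem:lyap}). On good cubes, however, $\Gamma_2$ is much smaller than $\Gamma_1$ (Lemmas \ref{lem:local} and \ref{lem:traces}). So the good cubes cannot carry almost all of $\cV_R$. It follows that $\cV_R$ contracts by a fixed factor over a bounded number of steps of a ladder (Proposition \ref{prop:step}).

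\section{Lemmas and proofs}\label{sec:proofs}
We write $\xi$ for a copy of $W_1$. If $\Phi$ depends on a state $u$, and possibly on a selection $p\in\phi(u)$, we set
\[
\M[\Phi]=\frac1T\,\E\int_0^T\Phi(X_t,p_t)\,\d t .
\]
The influence of the initial value will be measured by
\[
\iota(\ell)=\frac{1+\ip{x_0}{K_\ell x_0}}{T\,q(\ell)} .
\]
Bounds on time averages pass to an invariant measure $\mu$. If $\Phi$ is a Borel function on $\Hd$ which is bounded below, then
\begin{equation}\label{transfer}
\limsup_{T\to\infty}\M[\Phi]\le a\ \text{ for all }x_0\in\Hd\quad\Longrightarrow\quad\int\Phi\,\d\mu\le a .
\end{equation}
Indeed, one may truncate $\Phi$ from above, integrate over $x_0$ and use Fatou's lemma. For regular data, It\^o's formula in $\Hd$ gives
\begin{equation}\label{energy}
\frac1T\E\norm{X_T}_\Hd^2+2\,\M\Big[\int pX\Big]=\frac1T\norm{x_0}_\Hd^2+\E\norm{\xi}_\Hd^2 .
\end{equation}

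Our upper bounds on It\^o corrections all come from the following observation.

\begin{lem}\label{lem:noise}
For $\ell>0$ and every Borel set $B\subset\cO$,
\[
\E\sup\big\{\ip{\xi}{f}^2:\ f\in\Hs,\ \norm{f}_{(\ell)}\le1,\ f=0\text{ a.\,e. outside }B\big\}\le q(\ell)|B| .
\]
In particular, $\E\ip{\xi}{K_\ell\xi}\le q(\ell)|\cO|$ and $\E\norm{\xi}_\Hd^2\le\sigma(\infty)|\cO|$.
\end{lem}
\begin{proof}
Let $U=(1-\ell^2\Delta)^{-1}\xi$ on $\R^d$. This is a stationary field with spectral measure $(1+\ell^2|k|^2)^{-2}\nu$. Thus
\begin{equation}\label{U}
\E\big[U^2+\ell^2|\nabla U|^2\big]=q(\ell),\qquad\ip{\xi}{f}=\int Uf+\ell^2\nabla U\cdot\nabla f .
\end{equation}
Since $\nabla f=0$ almost everywhere on $\{f=0\}$, the last integral extends only over $B$, and the Cauchy--Schwarz inequality applies. For the last claim, note that $\ell^2\ip{\xi}{K_\ell\xi}\uparrow\norm{\xi}^2_\Hd$ as $\ell\to\infty$.
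\end{proof}

The operator $K_\ell$ has a positive symmetric kernel, and $K_\ell1\le1$. We turn it into a Markov kernel $\bar K_\ell$ by adding an absorbing point $\partial$ to $\cO$, so that
\[
\bar K_\ell f=K_\ell f+f(\partial)(1-K_\ell1)\quad\text{in }\cO .
\]
We always set $u(\partial)=p(\partial)=0$, and functions of $u$ and $p$ take the corresponding value at $\partial$.

\begin{lem}\label{lem:kernel}
\begin{enumerate}[(i)]
\item For $r\le R/2$, we have $\bar K_R=\frac{r^2}{R^2}\bar K_r+(1-\frac{r^2}{R^2})\bar K_R\bar K_r$. In particular, $\bar K_R\bar K_rf\le2\bar K_Rf$ for $f\ge0$.
\item Let $Q$ be a cube of side $R$ with $3Q\subset\cO$. Then $\av_Qf\le CK_Rf(x)$ for $x\in Q$ and $f\ge0$. Moreover, $K_\ell\Ind{Q}\ge c$ on $Q$ for all $\ell\le R$.
\item We have $1-K_R1(x)\le Ce^{-c\dist(x,\partial\cO)/R}$, and hence $\int(1-K_R1)\le C_\cO R$.
\item If $u$ is a finite measure, then $K_\ell u\to u^a$ almost everywhere as $\ell\to0$.
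\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is the resolvent identity. The kernel increases with the domain. Comparing with $3Q$ and scaling gives $K_R(x,y)\ge cR^{-d}$ on $Q\times Q$. Applied to $Q$ and to its subcubes of side $\ell$, this proves (ii). Comparing with a ball around $x$ gives (iii). Finally, the kernel is dominated by the one of $\R^d$, which is a radially decreasing approximate identity. So (iv) follows from (iii) and Lebesgue's differentiation theorem.
\end{proof}

From now until Proposition \ref{prop:step}, the data are regular. We treat two cases at once:
\begin{enumerate}[(A)]
\item $\phi$ is arbitrary, $I=(-1,1)$ and $p_0=0$;
\item $\phi=\BTW$, $I=(-\infty,-1)$ and $p_0=-1$.
\end{enumerate}
Let $e$ be the right endpoint of $I$, and let $h(s)=\dist(s,\R\setminus I)$. In both cases, $\phi=\{p_0\}$ on $I$ and
\begin{equation}\label{plateau}
|p-p_0|\ge1\wedge\dist(s,I)\qquad\text{for }p\in\phi(s).
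\end{equation}
For $u\in L^2$, let $S$ be the pointwise projection of $u$ onto $\bar I$, and put
\[
E^\pm=(u-S)_\pm,\qquad S_\ell=\bar K_\ell S,\qquad h_\ell=h(S_\ell),\qquad\cV_\ell=\int\sqrt{h_\ell}\,.
\]
With $\cN=1$ in case (A) and $\cN=1+\norm{u}_1$ in case (B), we have $\int h_\ell\le C_\cO\cN$.

Case (A) is symmetric under $(u,p)\mapsto(-u,-p)$. When arguing at a point $x$ and a scale $\ell$, we use this symmetry to arrange that $S_\ell(x)\ge0$. We call this the \emph{orientation} at $(x,\ell)$. In case (B), nothing is changed. After orientation, $h_\ell(x)=e-S_\ell(x)$ in both cases, and we define
\[
\rho_\ell(x)=\min\{h_\ell(x),\bar K_\ell E^+(x)\}+\bar K_\ell E^-(x).
\]
Since $(e-u)_+=e-S+E^-$, we then have
\begin{equation}\label{deficit}
\bar K_\ell(e-u)_+(x)\le h_\ell(x)+\rho_\ell(x).
\end{equation}
The next lemma shows that $\rho_\ell$ controls the error made by the projection, and that it is small.

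\begin{lem}\label{lem:rho}
We have $|h(K_\ell u)-h_\ell|\le\rho_\ell$ almost everywhere. If $\sigma(\ell)\le1$, then
\[
\M\Big[\int\rho_\ell\Big]\le C_\cO(1+\iota(\ell))\,\sigma(\ell)^{1/2},\qquad\M\Big[\int\sqrt{\rho_\ell}\Big]\le C_\cO(1+\iota(\ell))\,\sigma(\ell)^{1/4}.
\]
\end{lem}
\begin{proof}
Fix $x$, orient at $(x,\ell)$, and let $\mathbf m$ denote the mean with respect to $\bar K_\ell(x,\cdot)$. Then
\[
K_\ell u=S_\ell+\mathbf mE^+-\mathbf mE^-,\qquad h(S_\ell+\mathbf mE^+)=(h_\ell-\mathbf mE^+)_+ .
\]
As $h$ is $1$-Lipschitz, the first claim follows.

Let $p\in\phi(u)$, and let $D=K_\ell(pu)-K_\ell p\,K_\ell u$ be the covariance of $p$ and $u$ under $\mathbf m$. It equals half the mean of $(p(y)-p(y'))(u(y)-u(y'))\ge0$ over independent points $y,y'$. Hence $\Cov(a(p),b(u))\le D$ for all non-decreasing $1$-Lipschitz functions $a,b$. Let $0<t\le1$ and $\pi=(p-p_0)_+\wedge t$. If $\pi>0$, then $S=e$. If $E^+>t$, then $\pi=t$ by \eqref{plateau}. Therefore
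\[
D\ge\Cov(\pi,S)=h_\ell\,\mathbf m\pi,\qquad D\ge\Cov\big(\pi,(E^+-t)_+\big)=(t-\mathbf m\pi)\,\mathbf m(E^+-t)_+ .
\]
Distinguishing whether $\mathbf m\pi\ge t/2$ or not, we obtain $\min\{h_\ell,\mathbf mE^+\}\le t+2D/t$.

In case (B), $E^-=0$. In case (A), the set $\{S=-1\}$ has probability at most $1/2$, because $\mathbf mS\ge0$. Thus $\mathbf m(p_-\wedge t)\le t/2$, and the mirror image of the second inequality gives $\mathbf mE^-\le t+2D/t$. Optimising in $t$ yields $\rho_\ell\le C(D+\sqrt D)$.

Since $pu\ge0$, we have $\int D\le\int p\,(u-K_\ell^2u)$. We apply It\^o's formula to the quadratic form $\frac12\ip{u}{(K_\ell+K_\ell^2)u}$, which lies between $0$ and $\ip{u}{K_\ell u}$. As $-\ell^2\Delta(K_\ell+K_\ell^2)=1-K_\ell^2$, Lemma \ref{lem:noise} gives
\[
\M\Big[\int D\Big]\le\ell^2\Big(\frac{\ip{x_0}{K_\ell x_0}}T+\E\ip{\xi}{K_\ell\xi}\Big)\le\sigma(\ell)\big(\iota(\ell)+|\cO|\big).
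\]
Both estimates now follow from Jensen's inequality.
\end{proof}

Next, we quantify how fluctuations between two scales reduce $\cV$.

\begin{lem}\label{lem:decr}
Let $R\le1$, $r_0\le R/2$ and $\delta>0$, and set $\osc(x)=\int K_R(x,y)|S_{r_0}(y)-S_R(x)|\,\d y$. Then
\[
\frac{\delta^2}{16}\int_{\{\osc>\delta h_R\}}\sqrt{h_R}\le\cV_R-\cV_{r_0}+C_\cO\sqrt R\,\cN .
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:kernel} (i), $S_R=\tilde KS_{r_0}$ for the Markov kernel $\tilde K=\frac{r_0^2}{R^2}\mathrm{Id}+(1-\frac{r_0^2}{R^2})\bar K_R$. Fix $x$ and orient at $(x,R)$. If $h_R(x)=0$, then $\tilde K\sqrt{h_{r_0}}(x)=0$. Otherwise, let $Y=(e-S_{r_0})/h_R(x)\ge0$. Then $\tilde KY(x)=1$ and $h_{r_0}\le h_R(x)Y$. At the point $x$, we get
\[
1-\frac{\tilde K\sqrt{h_{r_0}}}{\sqrt{h_R}}\ge1-\tilde K\sqrt Y=\frac12\tilde K(\sqrt Y-1)^2\ge\frac18\big(\tilde K|Y-1|\big)^2\ge\frac1{16}\Big(\frac{\osc}{h_R}\Big)^2 .
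\]
Here we used the Cauchy--Schwarz inequality with $\tilde K(\sqrt Y+1)^2\le4$, and then $\tilde K\ge\frac34K_R$. We multiply by $\sqrt{h_R}$ and integrate. It remains to note that
\[
\int\tilde K\sqrt{h_{r_0}}\ge\cV_{r_0}-\int\sqrt{h_{r_0}}\,(1-K_R1)\ge\cV_{r_0}-C_\cO\sqrt{R\,\cN},
\]
by the symmetry of $K_R$ and Lemma \ref{lem:kernel} (iii).
\end{proof}

We now introduce the obstacle functionals. Let $\ell,z,\lambda>0$ and $b\in\R$. Let $\underline f\le0\le\overline f$ be smooth functions on $\bar\cO$ with $\underline f<\overline f$ in $\cO$, where $\underline f\equiv-\infty$ is allowed. Let $\cQ$ be a finite, possibly empty, family of disjoint cubes in $\cO$. We define
\[
F(s)=\int_0^s[\lambda t]_z\,\d t,\qquad P(f)=\sum_{Q\in\cQ}\min_{c\in\R}\int_QF(f-c),
\]
and, for $u\in\Hd$,
\begin{equation}\label{Psi}
\Psi(u)=\max\Big\{\ip{u-b}{f}-\tfrac12\norm{f}_{(\ell)}^2-P(f):\ f\in\Hs,\ \underline f\le f\le\overline f\Big\}.
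\end{equation}
The convex penalty $P$ has stiffness $\lambda$ near piecewise constant functions, but its derivative never exceeds $z$. We denote the maximiser by $f=f(u)$ and put $\theta=b+f$. Since $\Psi$ need not be twice differentiable, we work with the remainder $\cR(u,w)=\Psi(u+w)-\Psi(u)-\ip{w}{f(u)}$ and with
\[
\Glo(u)=\liminf_{s\downarrow0}\frac2{s^2}\E\,\cR(u,s\xi),\qquad\Gup(u)=\limsup_{s\downarrow0}\frac2{s^2}\E\,\cR(u,s\xi).
\]
The following lemma is proved in Appendix \ref{app:ito}.

\begin{lem}\label{lem:obst}
Let $u\in L^2$.
\begin{enumerate}[(i)]
\item We have $f\in H^2\cap\Hs$ and
\begin{equation}\label{EL}
\theta-\ell^2\Delta\theta+g+m=u .
\end{equation}
Here $m\in L^2$ is positive only where $f=\overline f$, and negative only where $f=\underline f$. On each $Q\in\cQ$, we have $g=[\lambda(\theta-c_Q)]_z$ for a constant $c_Q$, and $\int_Qg=0$. Outside the cubes, $g=0$.
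\item The solution of \eqref{weak} satisfies
\[
\frac12\M[\Glo]\le\frac{\E\Psi(X_T)-\Psi(x_0)}T+\M\Big[\int p\,(-\Delta f)\Big]\le\frac12\M[\Gup].
\]
\item Let $A=\{m=0\}$, $\Sigma=\{|g|<z\}$ and
\[
\cE(v)=\norm{v}_{(\ell)}^2+\lambda\sum_{Q\in\cQ}\inf_{c\in\R}\int_{Q\cap\Sigma}(v-c)^2 .
\]
Then $\Gup(u)\le\E\sup\{\ip{\xi}{v}^2: v\in\Hs,\ \cE(v)\le1,\ v=0\text{ a.\,e. outside }A\}$.
\item Let $\cQ=\emptyset$ and $0\ne\psi\in\Hs\cap L^\infty$. If $f$ is bounded away from both obstacles on $\{\psi\ne0\}$, then $\Glo(u)\ge q(\ell)(\int\psi)^2/\norm{\psi}_{(\ell)}^2$.
\end{enumerate}
\end{lem}

Let $\delta>0$ be small, depending only on $d$. We fix four scales $r_0,r,\ell,R$ with
\begin{equation}\label{scales}
r_0\le\delta r,\qquad r\le\ell\le\delta^2R,\qquad R\le1,\qquad\sigma(R)\le1,\qquad\sigma(r)\le\delta\sigma(\ell),\qquad q(R)\le\delta^2q(\ell).
\end{equation}
Let $\lambda=\ell^2/r^2$. From now on, $\cQ$ consists of those cubes $Q$ of the grid of mesh $R$ for which $3Q\subset\cO$. They cover $\cO$ up to a set of measure at most $C_\cO R$. We also fix $Z\ge1$, and we set $J=(0,\frac18]$ in case (A) and $J=(0,Z]$ in case (B).

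For $z\in J$, consider the closed intervals
\[
I_1=\{h\ge4z\}\subset I_2=\{h\ge3z\},
\]
and let $b_i$ be the point of $I_i$ closest to $0$. Let $\Psi_i$ be the functional \eqref{Psi} with $b=b_i$ and with the constraint $b_i+f\in I_i$. We use no penalty for $\Psi_1$, and the penalty on the cubes $\cQ$ for $\Psi_2$. Associated objects carry the index $i$, so that $g_1=0$ and $|g_2|\le z$. The symbols $A$, $\Sigma$ and $\cE$ refer to $\Psi_2$.

The next lemma is the central one. It rests on the fact that $2\Psi_2-\Psi_1$ is a Lyapunov function for the deterministic equation.

\begin{lem}\label{lem:lyap}
For all $z\in J$, we have $\M[\Glo_1]\le2\,\M[\Gup_2]+C_\cO(1+z^2)\,\iota(\ell)\,q(\ell)$.
\end{lem}
\begin{proof}
\textit{Step 1:} Let $u\in L^2$. We show that $v=\theta_2-\theta_1$ satisfies $|v|\le z$. This holds on $\partial\cO$, and \eqref{EL} gives $v-\ell^2\Delta v=m_1-m_2-g_2$. Where $v>z$, we have $\theta_1<\max I_1$ and $\theta_2>\inf I_2$. Thus $m_1\le0\le m_2$, and so $v-\ell^2\Delta v\le z$ there. Testing with $(v-z)_+$ gives $v\le z$. Where $v<-z$, we have $\theta_2<\max I_2$ and $\theta_1>\inf I_1$, and $v\ge-z$ follows in the same way.

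\textit{Step 2:} We show that
\begin{equation}\label{sign}
\int p\,(-\Delta)(2f_2-f_1)\ge0\qquad\text{whenever }p\in\phi(u).
\end{equation}
The Laplacian of $\theta_i$ vanishes almost everywhere on its level sets. Therefore
\[
-\ell^2\Delta\theta_1=(u-\theta_1)\Ind{\{h(\theta_1)>4z\}},\qquad-\ell^2\Delta\theta_2=(u-\theta_2-g_2)\Ind{\{h(\theta_2)>3z\}} .
\]
By Step 1, the first set is contained in the second. Where $p>p_0$, we have $u\ge e$, and hence
\[
u-\theta_2-g_2\ge2z,\qquad u-\theta_1\le(u-\theta_2-g_2)+2z\le2(u-\theta_2-g_2).
\]
So $-\Delta(2f_2-f_1)\ge0$ there. Where $p<p_0$, which happens only in case (A), the sign is reversed by symmetry. This proves \eqref{sign} with $p-p_0$ in place of $p$, and settles case (A).

In case (B), we have $b_i=\max I_i$ and $b_2-b_1=z$. By Step 1, $f_2\le f_1\le0$. So $2f_2-f_1$ is a non-positive element of $H^2\cap\Hs$, and its outer normal derivative is non-negative. Hence $p_0\int(-\Delta)(2f_2-f_1)\ge0$, and \eqref{sign} follows.

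\textit{Step 3:} Since $0$ is admissible for $\Psi_1$, we have $\Psi_1\ge\frac12\norm{f_1}_2^2$. Since $f_1$ is admissible for $\Psi_2$, and since $|b_1-b_2|\le z$ and $P(f_1)\le z\norm{f_1}_1$, we have $\Psi_2\ge\Psi_1-2z\norm{f_1}_1$. Consequently,
\[
-8z^2|\cO|\le2\Psi_2(u)-\Psi_1(u)\le\ip{u-b_2}{K_\ell(u-b_2)}\le C_\cO\big(1+z^2+\ip{u}{K_\ell u}\big).
\]
Now combine the lower bound of Lemma \ref{lem:obst} (ii) for $\Psi_1$ with twice the upper bound for $\Psi_2$, and use \eqref{sign}.
\end{proof}

We turn to the estimates of $\Glo_1$ and $\Gup_2$ at a fixed state $u\in L^2$. With $\osc$ as in Lemma \ref{lem:decr}, we call a point $x$ \emph{good} if
\[
h_R(x)>0,\qquad\osc(x)\le\delta h_R(x),\qquad\rho_R(x)\le\delta h_R(x),
\]
and \emph{bad} otherwise. In each $Q\in\cQ$, we choose a point $x_Q$ with $K_R|u|(x_Q)<\infty$, and we write $h_Q=h_R(x_Q)$ and $\rho_Q=\rho_R(x_Q)$. A cube is called good or bad if $x_Q$ is. We also fix cut-off functions $\eta_Q\in C_c^\infty(Q)$ with
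\[
0\le\eta_Q\le1,\qquad|Q\cap\{\eta_Q<1\}|\le C\delta|Q|,\qquad|\nabla^j\eta_Q|\le C(\delta R)^{-j}\le C(\delta/\ell)^j\quad(j=1,2).
\]

\begin{lem}\label{lem:local}
Let $Q\in\cQ$ and $z\in J$.
\begin{enumerate}[(i)]
\item We have $|A\cap Q|\le C|Q|(h_Q+\rho_Q)/z$.
\item If $Q$ is good and $8z\le h_Q$, there is $\psi_Q\in\Hs(Q)$ with values in $[0,1]$, such that $\int\psi_Q\ge|Q|/2$, $\norm{\psi_Q}_{(\ell)}^2\le2|Q|$, and $\theta_1$ is bounded away from $\partial I_1$ on $\{\psi_Q>0\}$.
\item If $Q$ is good, then $|Q\setminus\Sigma|\le C\delta(1+h_Q/z)|Q|$.
\end{enumerate}
\end{lem}
\begin{proof}
We orient at $(x_Q,R)$. This does not change $A$ or $\Sigma$.

\textit{Step 1:} Let $a_i=\max I_i-\theta_i\ge0$. The function $a_i-\ell^2\Delta a_i$ vanishes almost everywhere on $\{m_i>0\}$. Elsewhere, it is at most $e-u-2z$, by \eqref{EL}. Hence
\[
a_i-\ell^2\Delta a_i\le(e-u)_+-2z\Ind{\{m_i=0\}} .
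\]
On the boundary, $a_i\le e_+$. The maximum principle gives $a_i+2zK_\ell\Ind{\{m_i=0\}}\le\bar K_\ell(e-u)_+$. We average over $Q$ and use Lemma \ref{lem:kernel} (i), (ii) and \eqref{deficit} to obtain
\begin{equation}\label{gap}
\av_Qa_i+z\,\frac{|\{m_i=0\}\cap Q|}{|Q|}\le C\bar K_R(e-u)_+(x_Q)\le C(h_Q+\rho_Q).
\end{equation}
This proves (i).

\textit{Step 2:} From now on, let $Q$ be good. We write $\eta=\eta_Q$ and $\bar s=S_R(x_Q)=e-h_Q$. The state may oscillate strongly below the scale $r_0$. To remove these oscillations, we use the corrector
\[
w=\frac{r_0^2}{\ell^2}(e-S_{r_0})\ge0,\qquad\text{which satisfies}\quad-\ell^2\Delta w=S_{r_0}-S .
\]
By \eqref{EL}, the function $y_i=\theta_i+w-\bar s$ solves
\begin{equation}\label{yeq}
y_i-\ell^2\Delta y_i+g_i+m_i=G:=E^+-E^-+(S_{r_0}-\bar s)+w .
\end{equation}
Since $\rho_Q\le\delta h_Q<h_Q$, we have $\bar K_R(E^++E^-)(x_Q)=\rho_Q\le\delta h_Q$. Moreover, $w\le\lambda w\le\delta^2(e-S_{r_0})$. Thus Lemma \ref{lem:kernel} (i), (ii), the bound on $\osc(x_Q)$ and \eqref{gap} give
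\begin{equation}\label{small}
\av_Q\big(|G|+\lambda w\big)\le C\delta h_Q,\qquad\av_Q|y_i|\le C(h_Q+z).
\end{equation}
In case (A), which is the only case with a lower obstacle, we also have
\begin{equation}\label{far}
h_Q\le1,\qquad\bar s\ge0,\qquad w\le\tfrac18,\qquad\min I_i\le-\tfrac12 .
\end{equation}

Let $j\in C^{1,1}(\R)$ be convex with $j(0)=j'(0)=0$ and $|j'|\le1$. We multiply \eqref{yeq} by $\eta^2j'(y_i)$ and integrate by parts. By \eqref{small},
\begin{equation}\label{test}
\begin{split}
&\int\eta^2\Big(y_ij'(y_i)+\ell^2j''(y_i)|\nabla y_i|^2+(g_i+m_i)j'(y_i)\Big)\\
&\qquad\le\int_Q|G|+\ell^2\int|y_i||\Delta(\eta^2)|\le C\delta(h_Q+z)|Q| .
\end{split}
\end{equation}

\textit{Step 3:} To prove (ii), let $8z\le h_Q$ and $j'(y)=[8y/h_Q]_1$. Where $m_1>0$, we have $y_1\ge h_Q-4z>0$. Where $m_1<0$, we have $y_1<0$ by \eqref{far}. Hence $m_1j'(y_1)\ge0$, and \eqref{test} yields
\[
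\int\eta^2\big(j'(y_1)^2+\ell^2|\nabla j'(y_1)|^2\big)\le C\delta|Q| .
\]
For small $\delta$, the function $\psi_Q=\eta\,(1-|j'(y_1)|)$ therefore satisfies the two integral bounds. Where $\psi_Q>0$, we have $|y_1|<h_Q/8$. Thus $\theta_1\le e-\frac78h_Q\le\max I_1-\frac38h_Q$. In case (A), we also get $\theta_1\ge-\frac14\ge\min I_1+\frac14$ from \eqref{far}.

\textit{Step 4:} To prove (iii), let $y_*=c_Q-\bar s$, so that $g_2=[\lambda(y_2-y_*-w)]_z$ on $Q$. Since $\int_Qg_2=0$, we have $c_Q\in I_2$. The first two terms on the left of \eqref{test} are non-negative. After dropping them, we may use by approximation $j'(y)=-\Ind{\{y<y_*\}}$ if $y_*\le0$, and $j'(y)=\Ind{\{y>y_*\}}$ if $y_*>0$.

Suppose that $y_*\le0$. On $\{y_2<y_*\}$ we have $\theta_2<c_Q$, so that $g_2\le0$ and $m_2\le0$. On the rest of $Q$, we have $(g_2)_-\le\lambda w$. Hence $\int\eta^2(g_2)_-\le C\delta(h_Q+z)|Q|$, by \eqref{small} and \eqref{test}.

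Suppose that $y_*>0$. On $\{y_2>y_*\}$ we have $\theta_2>\bar s-w$, so that $m_2\ge0$ by \eqref{far}. Moreover, $g_2\ge(g_2)_+-\lambda w$ there. On the rest of $Q$, we have $(g_2)_+=0$. Hence $\int\eta^2(g_2)_+\le C\delta(h_Q+z)|Q|$.

The positive and negative parts of $g_2$ have the same integral over $Q$, and the set $\{\eta<1\}$ contributes at most $C\delta z|Q|$ to it. In both situations, we conclude that $z|Q\setminus\Sigma|\le\int_Q|g_2|\le C\delta(h_Q+z)|Q|$.
\end{proof}

Integrating over the distance $z$ from the threshold turns these local statements into bounds in terms of $\sqrt{h_Q}$.

\begin{lem}\label{lem:traces}
For every $u\in L^2$ and every choice of the points $x_Q$,
\begin{align}
\frac1{q(\ell)}\int_J\Glo_1\frac{\d z}{\sqrt z}&\ge c\sum_{Q\text{ good}}|Q|\sqrt{h_Q\wedge Z},\label{lower}\\
\frac1{q(\ell)}\int_J\Gup_2\frac{\d z}{\sqrt z}&\le C\delta^{1/4}\sum_{Q\text{ good}}|Q|\sqrt{h_Q}+C\sum_{Q\text{ bad}}|Q|\sqrt{h_Q+\rho_Q}+C_\cO R\sqrt Z .\label{upper}
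\end{align}
\end{lem}
\begin{proof}
We apply Lemma \ref{lem:obst} (iv) to the sum of the functions $\psi_Q$ over the good cubes with $h_Q\ge8z$. It shows that $\Glo_1$ is at least $q(\ell)/8$ times their total volume. Integration gives \eqref{lower}.

For \eqref{upper}, fix $z$. Let $\cG$ be the family of good cubes with $\delta^{1/2}h_Q\le z\le\delta^{-1/2}h_Q$, let $V$ be their union, and let $B=V\setminus\Sigma$. By Lemma \ref{lem:local} (iii), $|B\cap Q|\le C\delta^{1/2}|Q|\le|Q|/2$ for $Q\in\cG$. We claim that
\begin{equation}\label{claim}
\Gup_2\le Cq(\ell)\big(|A\setminus V|+\delta^{1/2}|V|\big).
\end{equation}

Tile $\R^d$ by cubes of side $r$. Call a tile heavy if $B$ covers at least half of it, and light otherwise. Let $\chi=(1-\dist(\cdot,\text{heavy tiles})/r)_+$. Then $|\{\chi>0\}|\le C|B|$, and both $1-\chi$ and $\nabla\chi$ vanish on heavy tiles.

Let $v$ be as in Lemma \ref{lem:obst} (iii). For $Q\in\cG$, let $v_Q$ be its mean over $Q\cap\Sigma$, so that $\sum_\cG|Q|v_Q^2\le2$. We decompose
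\begin{equation}\label{split}
v=\Big(1-\sum_\cG\eta_Q\Big)v+\sum_\cG v_Q\eta_Q+\chi\tilde v+(1-\chi)\tilde v,\qquad\tilde v=\sum_\cG\eta_Q(v-v_Q).
\end{equation}
From $\cE(v)\le1$, we get $\norm{\tilde v}_{(\ell)}\le C$ and $\lambda\int_{\R^d\setminus B}\tilde v^2\le1$. On a light tile $Q'$, Poincar\'e's inequality gives
\[
\int_{Q'}\tilde v^2\le C\int_{Q'\setminus B}\tilde v^2+Cr^2\int_{Q'}|\nabla\tilde v|^2 .
\]
As $\lambda r^2=\ell^2$, the integral of $\lambda\tilde v^2$ over all light tiles is at most $C$. Since $\ell^2|\nabla\chi|^2\le\lambda$, it follows that
\[
\norm{\chi\tilde v}_{(\ell)}^2\le C,\qquad\norm{(1-\chi)\tilde v}_{(r)}^2\le C/\lambda .
\]

We now pair each of the four terms of \eqref{split} with $\xi$, and we estimate the expected supremum of the square by Lemma \ref{lem:noise}. All sets involved are independent of $v$ and $\xi$.
\begin{itemize}
\item The first term is bounded in $\norm{\cdot}_{(\ell)}$, and it vanishes outside a set of measure $|A\setminus V|+C\delta|V|$. It contributes at most $Cq(\ell)(|A\setminus V|+\delta|V|)$.
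\item By the Cauchy--Schwarz inequality, the second term contributes at most
\[
2\sum_\cG\frac{\E\ip{\xi}{\eta_Q}^2}{|Q|}\le2q(R)\sum_\cG\norm{\eta_Q}_{(R)}^2\le C\delta^{-1}q(R)|V|\le C\delta q(\ell)|V| .
\]
\item The third term contributes at most $Cq(\ell)|B|\le C\delta^{1/2}q(\ell)|V|$.
\item The fourth term contributes at most $C\lambda^{-1}q(r)|V|=C\ell^{-2}\sigma(r)|V|\le C\delta q(\ell)|V|$.
\end{itemize}
Here we used the last two conditions in \eqref{scales}. This proves \eqref{claim}.

Finally, we integrate \eqref{claim} cube by cube, using Lemma \ref{lem:local} (i). Up to the factor $Cq(\ell)|Q|$, a good cube contributes
\[
\int_0^{\delta^{1/2}h_Q}\frac{\d z}{\sqrt z}+\delta^{1/2}\int_0^{\delta^{-1/2}h_Q}\frac{\d z}{\sqrt z}+\int_{\delta^{-1/2}h_Q}^\infty\frac{h_Q}z\frac{\d z}{\sqrt z}=6\,\delta^{1/4}\sqrt{h_Q},
\]
and a bad cube contributes $\int_0^\infty\min\{1,(h_Q+\rho_Q)/z\}z^{-1/2}\,\d z=4\sqrt{h_Q+\rho_Q}$. The part of $\cO$ that is not covered by $\cQ$ gives the last term of \eqref{upper}.
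\end{proof}

These estimates combine into a contraction from the scale $R$ to the scale $r_0$.

\begin{prop}\label{prop:step}
There are $\delta>0$ and $C_0>1$, depending only on $d$, such that for regular data, all scales satisfying \eqref{scales} and all $Z\ge1$,
\[
\M[\cV_{r_0}]\le\Big(1-\frac1{C_0}\Big)\M[\cV_R]+C_\cO\Big((1+\iota(R))\sigma(R)^{1/4}+Z^{5/2}\iota(\ell)+\big(\sqrt{RZ}+Z^{-1/2}\big)\M[\cN]\Big).
\]
\end{prop}
\begin{proof}
The left-hand sides of \eqref{lower} and \eqref{upper} do not depend on the points $x_Q$. Averaging over $x_Q\in Q$ therefore turns the sums into integrals over the good and the bad points of $\bigcup\cQ$. We use
\[
\sqrt{h_R}\le\sqrt{h_R\wedge Z}+Z^{-1/2}h_R
\]
and integrate Lemma \ref{lem:lyap} against $z^{-1/2}\d z$ over $J$. This gives
\[
\M[\cV_R]\le C\delta^{1/4}\M[\cV_R]+C\,\M\Big[\int_{\text{bad}}\sqrt{h_R+\rho_R}\Big]+C_\cO\big(R\sqrt Z+Z^{-1/2}\M[\cN]+Z^{5/2}\iota(\ell)\big),
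\]
where $C$ does not depend on $\delta$. We fix $\delta$ so small that $C\delta^{1/4}\le1/2$, and absorb the first term. At a bad point,
\[
\sqrt{h_R+\rho_R}\le\sqrt{h_R}\,\Ind{\{\osc>\delta h_R\}}+2\sqrt{\rho_R/\delta}\,.
\]
By Lemmas \ref{lem:rho} and \ref{lem:decr}, we obtain $\M[\cV_R]\le C_0\,\M[\cV_R-\cV_{r_0}]$, up to the stated error terms. Rearranging proves the claim.
\end{proof}

We now iterate, and we remove the regularity assumption on the data.

\begin{prop}\label{prop:iter}
There is $\gamma=\gamma(d)>0$ with the following property. Let $\nu$ and $x_0\in\Hd$ be arbitrary, let $\ell_0>\dots>\ell_n$ be a ladder, and let $0<\ell_*\le\ell_n$. Put
\[
\Lambda=1+\frac{1+\ip{x_0}{K_{\ell_*}x_0}}{Tq(\ell_0)} .
\]
Then
\[
\M\Big[\int\sqrt{(1-|K_{\ell_*}X|)_+}\Big]\le C_\cO\Lambda\,2^{-\gamma n}.
\]
If $\phi=\BTW$, then also
\[
\M\Big[\int\sqrt{K_{\ell_*}\zeta(X)}\Big]\le C_\cO\Lambda\Big(1+\E\norm{\xi}_\Hd^2+\frac{\norm{x_0}_\Hd^2}T\Big)2^{-\gamma n}.
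\]
\end{prop}
\begin{proof}
\textit{Step 1:} We first consider approximating regular data. We take them so close to the given ones that $q$ and $1+\ip{x_0}{K_\ell x_0}$ change at most by a factor $2$ at each of the scales $\ell_0,\dots,\ell_n,\ell_*$. For these data,
\[
\ell_j\le2^{-j},\qquad\sigma(\ell_j)\le2^{-j},\qquad\iota(\ell_j)\le4\Lambda2^{-j},\qquad\iota(\ell_*)\le4\Lambda .
\]
Choose $\kappa=\kappa(d)\in\mathbb N$ with $2^{1-\kappa}\le\delta^2$. If $j+3\kappa\le n$, then $(R,\ell,r,r_0)=(\ell_j,\ell_{j+\kappa},\ell_{j+2\kappa},\ell_{j+3\kappa})$ satisfies \eqref{scales}. Proposition \ref{prop:step} with $Z=2^{j/3}$ yields
\[
\M[\cV_{\ell_{j+3\kappa}}]\le(1-1/C_0)\,\M[\cV_{\ell_j}]+C_\cO\Lambda\,\M[\cN]\,2^{-j/6}.
\]
As $\cV_\ell\le C_\cO\cN$ for all $\ell$, there is $\gamma=\gamma(d)\in(0,\frac16)$ with $\M[\cV_{\ell_j}]\le C_\cO\Lambda\M[\cN]2^{-\gamma j}$ for $j\le n$. If $n\ge1$, Lemma \ref{lem:decr} gives $\cV_{\ell_*}\le\cV_{\ell_{n-1}}+C_\cO\sqrt{\ell_{n-1}}\,\cN$. Hence, for all $n\ge0$,
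\begin{equation}\label{decay}
\M[\cV_{\ell_*}]\le C_\cO\Lambda\,\M[\cN]\,2^{-\gamma n}.
\end{equation}

\textit{Step 2:} In case (A), we have $\cN=1$ and $h(s)=(1-|s|)_+$. For the approximations, the first claim follows from \eqref{decay} and Lemma \ref{lem:rho}. It passes to the limit, because the functional is bounded and continuous on $\Hd$.

In case (B), we have $h_{\ell_*}=K_{\ell_*}(u+1)_-$, and $\M[\cN]$ is bounded by \eqref{ps} and \eqref{energy}. For a finite measure $u$,
\[
K_{\ell_*}(u+1)_-(x)=\sup\big\{-\ip{u+1}{f}:\ f\in C_c^\infty(\cO),\ 0\le f\le K_{\ell_*}(x,\cdot)\big\}.
\]
This is lower semicontinuous with respect to convergence in $\Hd$. So \eqref{decay} passes to the limit by Fatou's lemma. The same argument for $-X$ bounds the contribution of $(X-1)_+$.
\end{proof}

For the converse direction of Theorem \ref{thm:iff}, we use a third obstacle functional.

\begin{lem}\label{lem:converse}
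Let $\mu$ be an invariant probability measure. There is $c_\mu>0$ such that, for all $\ell\le1$ with $\sigma(\ell)\le1$,
\[
\iint(1-|K_\ell u|)_+\,\d x\,\mu(\d u)\ge\frac{c_\mu}{q(\ell)}-\sqrt{\sigma(\ell)}\,.
\]
\end{lem}
\begin{proof}
We work in case (A), at first with regular data. Let $\tau\in\Hs$ solve $-\Delta\tau=c_0$, where the constant $c_0>0$ is so small that $\tau+c_0\le1/2$. Consider \eqref{Psi} with $b=0$, without penalty and with the obstacles $\pm\tau$.

Let $p\in\phi(u)$. Almost everywhere on $\{f=\pm\tau\}$, we have $-\Delta f=\pm c_0$, and $\pm u>0$ by \eqref{EL}. On $\{|f|<\tau\}$, we have $p(-\Delta f)=p(u-f)/\ell^2\ge|p|/2$. Hence $p(-\Delta f)\ge c_0|p|$ almost everywhere. As $\Psi\ge0$, Lemma \ref{lem:obst} (ii), (iii) and Lemma \ref{lem:noise} give
\begin{equation}\label{conv1}
c_0\,\M\big[\norm{p}_1\big]\le\tfrac12q(\ell)\,\M\big[|A|\big]+\Psi(x_0)/T,\qquad A=\{m=0\}.
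\end{equation}
As in Step 1 of Lemma \ref{lem:local}, the function $a=\tau-f\ge0$ satisfies $a-\ell^2\Delta a\le(1-u)_+-\frac12\Ind{A}$. Thus $K_\ell\Ind{A}\le2K_\ell(1-u)_+$, and the same holds with $-u$ in place of $u$. By \eqref{deficit}, $K_\ell\Ind{A}\le2(h_\ell+\rho_\ell)$. Moreover, $1-K_\ell1\le h_\ell$, because $|S|\le1$. With Lemma \ref{lem:rho}, we obtain
\begin{equation}\label{conv2}
|A|=\int K_\ell\Ind{A}+\int_A(1-K_\ell1)\le3\int h(K_\ell u)+5\int\rho_\ell .
\end{equation}

Next, we bound $\norm{p}_1$ from below. Since $\nu\ne0$, there is $\eta\in C_c^\infty(\cO)$ with $\E\ip{\xi}{\eta}^2>0$ for the given noise. Let $j(s)=\sqrt{1+s^2}$. It\^o's formula gives
\begin{equation}\label{conv3}
\tfrac12\E\ip{\xi}{\eta}^2\,\M\big[j''(\ip{X}{\eta})\big]\le\norm{\Delta\eta}_\infty\M\big[\norm{p}_1\big]+\E j(\ip{X_T}{\eta})/T .
\end{equation}
By \eqref{energy}, the last term is $O(T^{-1/2})$, uniformly along the approximating data. We combine \eqref{conv1}--\eqref{conv3} with Lemma \ref{lem:rho} and pass to general data. For a constant $C'$ that does not depend on $\ell$ and $x_0$, this yields
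\[
\limsup_{T\to\infty}\M\Big[j''(\ip{X}{\eta})-C'q(\ell)\int h(K_\ell X)\Big]\le C'q(\ell)\sqrt{\sigma(\ell)}\,.
\]
The functional on the left is bounded, and $j''>0$. So the claim follows from \eqref{transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
If $n(\ell)=0$, then \eqref{main} is trivial, and \eqref{mainB} follows from \eqref{tv} below. Otherwise, apply Proposition \ref{prop:iter} with $\ell_*=\ell$ to a ladder of length $n(\ell)$. Since $\Lambda\to1$ as $T\to\infty$, both estimates follow from \eqref{transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Let $\nu$ be finite. We let $\ell\to0$ in Lemma \ref{lem:converse} and use Lemma \ref{lem:kernel} (iv). This gives
\[
\iint(1-|u^a|)_+\,\d x\,\mu(\d u)\ge c_\mu/\nu(\R^d)>0 .
\]

Let $\nu$ be infinite. Then $n(\ell)\to\infty$ as $\ell\to0$. By Theorem \ref{thm:rate}, Lemma \ref{lem:kernel} (iv) and Fatou's lemma, $(1-|u^a|)_+=0$ almost everywhere, for $\mu$-almost all $u$. In the BTW case, the same holds for $\zeta(u)^a=(|u^a|-1)_+$. If $x_0\in L^2$, we argue in the same way with Proposition \ref{prop:iter}, along an infinite ladder and for fixed $T$. This is possible because $\Lambda\le1+(1+\norm{x_0}_2^2)/(Tq(\ell_0))$ for all $\ell_*$.

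Finally, let $\phi=\BTW$, and choose $\eta$ as in \eqref{conv3}. Since $|p|\le1$, we have $|\ip{X_1-x_0-W_1}{\eta}|\le\norm{\Delta\eta}_1$, also for limit solutions. Hence $\ip{X_1}{\eta}>\norm{\eta}_1$ with positive probability, for every $x_0$. By invariance, $\mu(\ip{u}{\eta}>\norm{\eta}_1)>0$. As $|u^a|=1$, the singular part of $u$ cannot vanish on this event.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:riesz}]
Here $q(\ell)$ and $\sigma(\ell)$ are multiples of $\ell^{-\alpha}$ and $\ell^{2-\alpha}$. So a geometric sequence with ratio $2^{-1/\min\{\alpha,2-\alpha\}}$ and a small first term is a ladder, and $2^{-\gamma n(\ell)}\le C\ell^\beta$. The upper bound in (i) follows from \eqref{main}. The lower bound follows from Lemma \ref{lem:converse}, as $\alpha<1-\alpha/2$ for $\alpha<2/3$.

For (ii), write $\zeta=\zeta(u)$ and let $\ell=2^{-j}$. We sum over the dyadic cubes of side $\ell$ with $3Q\subset\cO$. By Lemma \ref{lem:kernel} (ii), \eqref{mainB} and the Borel--Cantelli lemma, we have $\mu$-almost surely, for large $j$,
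\[
\sum_Q\zeta(Q)^{1/2}\le C\ell^{-d/2}\int\sqrt{K_\ell\zeta}\le\ell^{-d/2+3\beta/4}.
\]
Thus at most $\ell^{-d+5\beta/4}$ of these cubes satisfy $\zeta(Q)\ge\ell^{d-\beta}$. The others have total mass at most $\ell^{\beta/4}$, which is summable in $j$. Hence $\zeta$-almost every point lies in a cube of the first kind for all large $j$, and these points form a set of dimension at most $d-\beta$.

By Theorem \ref{thm:iff}, $\zeta\ne0$ with positive probability. So $\iint K_\ell\zeta\,\d x\,\d\mu$ stays bounded away from $0$ as $\ell\to0$. The last claim follows from \eqref{mainB} and H\"older's inequality between the exponents $\frac12$, $1$ and $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
\textit{Step 1:} Let $d\le2$. The process $X_{L^2t}(L\,\cdot)$ solves \eqref{spde} on $\cO$, with a noise for which $\sigma(\ell)$ and $q(\ell)$ are replaced by $\eps^2\sigma(L\ell)$ and $\eps^2L^2q(L\ell)$. The operator $K_1$ becomes $K_{1/L}$. Let $\eps$ be so small that $\eps^2\sigma(L)\le1$, and let $a$ be a large constant depending on $\nu$.

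If $d=1$, then $\sigma(\ell)$ is comparable to $\ell$ for $\ell\ge2$, and we take $\ell_j=a^{-j}$. If $d=2$, then $\sigma(\ell)$ is comparable to $\log\ell$ for $\ell\ge2$, and we take $L\ell_j=L^{a^{-j}}$. In both cases, the scales with $L\ell_j\ge2$ form a ladder. For large $L$, its length is at least $c\log L$ if $d=1$, and at least $c\log\log L$ if $d=2$. We now use
\[
\big||s|-1\big|\le\sqrt{(1-|s|)_+}+(|s|-1)_+ .
\]
By \eqref{main}, the first term contributes the asserted bound to $\Theta$. Since $\int(|K_1u|-1)_+\le\int(|u|-1)_+$ for $u\in L^2$, the second term contributes $O(\eps^2)$ for fixed $L$, by \eqref{ps}, \eqref{energy} and \eqref{transfer}.

\textit{Step 2:} Let $d\ge3$, so that $\sigma(\infty)=\int|k|^{-2}\nu(\d k)<\infty$. We work on $L\cO$. For $0<a<1/2$, choose a smooth convex function $j\ge0$ with $j(0)=0$, $|j'|\le4a$, $j''$ bounded, and $j''\ge1$ on $\{||s|-1|\le a\}$. For regular data,
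\[
\d K_1X=(K_1p-p)\,\d t+\eps K_1\d W .
\]
Let $v(x)=\E(K_1\xi(x))^2$. It\^o's formula, \eqref{ps}, \eqref{energy} and Lemma \ref{lem:noise} give, as $T\to\infty$,
\[
\frac{\eps^2}2\,\M\Big[\int j''(K_1X)\,v\Big]\le8a\,\M\big[\norm{p}_1\big]+o(1)\le4a\,\eps^2\sigma(\infty)|L\cO|+o(1).
\]
The errors are uniform along the approximating data. By \eqref{transfer},
\[
\int\!\!\int_{L\cO}j''(K_1u)\,v\,\d x\,\mu_{L,\eps}(\d u)\le8a\,\sigma(\infty)|L\cO| .
\]
The $L^1$ distance between $K_1(x,\cdot)$ and the kernel of $\R^d$ is $1-K_11(x)$. As $\nu$ is finite, Lemma \ref{lem:kernel} (iii) shows that $v(x)$ converges to $v_\infty=\int(1+|k|^2)^{-2}\nu(\d k)>0$ as $\dist(x,\partial(L\cO))\to\infty$, uniformly in $L$. So the expected volume fraction of $\{||K_1u|-1|\le a\}$ is at most $16a\sigma(\infty)/v_\infty+O(1/L)$, uniformly in $\eps$. For small $a$ and large $L$, this is less than $1/2$. Hence $\Theta(L,\eps)\ge a/2$.
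\end{proof}

\appendix

\section{Solutions and invariant measures}\label{app:sol}
We recall the standard construction, cf.\ \cite{GT,NeussSVI}. In both appendices, constants may depend on all fixed data.

Let the data be regular, and let $\phi^\eps$ be the Yosida approximation of $\phi$. By \cite[Theorem 4.2.4]{PR}, applied to the triple $L^2\subset\Hd\subset(L^2)'$, the equation with the nonlinearity $\eps\,\mathrm{Id}+\phi^\eps$ has a unique variational solution $X^\eps$. A Galerkin approximation by Dirichlet eigenfunctions shows that $\E\norm{X^\eps_t}_2^2\le\norm{x_0}_2^2+t\,\E\norm{\xi}_2^2$. Put $p^\eps=\eps X^\eps+\phi^\eps(X^\eps)$, so that $|p^\eps|\le C|X^\eps|$. Since $\phi^\eps(s)\in\phi(s-\eps\phi^\eps(s))$, monotonicity gives
\[
(p^\eps-p^{\eps'})(X^\eps-X^{\eps'})\ge-C(\eps+\eps')\big(|X^\eps|^2+|X^{\eps'}|^2\big).
\]
Hence $X^\eps$ converges in $L^2(\Omega;C([0,T];\Hd))$. Along a subsequence, $(X^\eps,p^\eps)$ converges weakly in $L^2$ to a pair $(X,p)$ that satisfies the integral identity in \eqref{weak}. It\^o's formula \cite[Theorem 4.2.5]{PR} gives \eqref{energy} for both $X^\eps$ and $X$. Thus $\E\iint p^\eps X^\eps\to\E\iint pX$, and maximal monotonicity implies $p\in\phi(X)$.

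For two solutions of \eqref{weak} with data $(x_0,W)$ and $(x_0',W')$, It\^o's formula and the Burkholder--Davis--Gundy inequality yield
\[
\E\sup_{t\le T}\norm{X_t-X'_t}_\Hd^2\le C\big(\norm{x_0-x_0'}_\Hd^2+T\,\E\norm{W_1-W_1'}_\Hd^2\big).
\]
By Lemma \ref{lem:noise}, the part of $W$ with frequencies $|k|>N$ tends to $0$ in $\Hd$. So the limit solution exists, and it coincides with any solution of \eqref{weak} for the same data. It depends continuously on $x_0$ and inherits the Markov property.

By \eqref{ps}, \eqref{energy} and the lower semicontinuity of the total variation norm on $\Hd$,
\begin{equation}\label{tv}
\M\big[\norm{X}_{\mathrm{TV}}\big]\le|\cO|+\tfrac12\E\norm{\xi}_\Hd^2+\frac{\norm{x_0}_\Hd^2}{2T},\qquad\int\norm{u}_{\mathrm{TV}}\,\mu(\d u)\le|\cO|+\tfrac12\E\norm{\xi}_\Hd^2 ,
\end{equation}
where the second bound uses \eqref{transfer}. For $\phi_{\mathrm Z}$ and $\phi_{\mathrm S}$, we have $ps\ge\frac12s^2-1$, which gives analogous bounds for $\norm{\cdot}_2^2$. The embedding of $L^2$ into $\Hd$ is compact, and so is the embedding of the finite measures if $d=1$. In these cases, the Krylov--Bogoliubov theorem provides an invariant measure.

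\section{It\^o's formula for obstacle functionals}\label{app:ito}
\begin{proof}[Proof of Lemma \ref{lem:obst}]
The functional $\Psi$ is the convex conjugate of a strongly convex functional on $\Hs$. Hence it is differentiable, and its derivative $f:\Hd\to\Hs$ is Lipschitz continuous. With norms in $\Hd$, this gives
\begin{equation}\label{rem}
0\le\cR(u,w)\le C\norm{w}^2,\qquad|\cR(u,w+y)-\cR(u,w)|\le C\norm{y}(\norm{w}+\norm{y}).
\end{equation}

(i) Let $c_Q-b$ be a minimising constant in the definition of $P(f)$, and define $g$ as in the statement. Minimality gives $\int_Qg=0$. Moreover, $P(f+v)\le P(f)+\int gv+\frac\lambda2\norm{v}_2^2$. So the convex functional $P$ is differentiable at $f$, with derivative $g$. Hence $f$ solves the obstacle problem for $1-\ell^2\Delta$ with right-hand side $u-b-g\in L^2$. For smooth obstacles on a smooth domain, the solution of this problem lies in $H^2$ \cite{BS}. This gives \eqref{EL}, with the stated signs of $m$. On the contact sets, $\Delta f$ equals the Laplacian of the obstacle almost everywhere. Therefore
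\begin{equation}\label{H2}
\norm{\Delta f(u)}_2\le C(1+\norm{u}_2).
\end{equation}

(ii) Let $Y_{t,s}=X_{t+s}-X_t-(W_{t+s}-W_t)$. For almost all $(\omega,t)$, this function of $s$ is square integrable with values in $L^2$, and its derivative is $\Delta p_{t+s}$. The chain rule in $\Hd$ gives $\norm{Y_{t,\eps}}_\Hd^2=-2\int_0^\eps\!\int p_{t+s}Y_{t,s}\,\d x\,\d s$. Translations in time are continuous on $L^2$. So
\begin{equation}\label{Ysmall}
\frac1\eps\,\E\int_0^T\norm{Y_{t,\eps}}_\Hd^2\,\d t\to0\qquad\text{as }\eps\to0 .
\end{equation}
We apply $\frac1\eps\E\int_0^T\d t$ to the identity
\[
\Psi(X_{t+\eps})-\Psi(X_t)=\ip{W_{t+\eps}-W_t}{f(X_t)}+\int_0^\eps\!\!\int p_{t+s}\,\Delta f(X_t)\,\d x\,\d s+\cR(X_t,W_{t+\eps}-W_t+Y_{t,\eps}).
\]
The left-hand side converges to $\E\Psi(X_T)-\Psi(x_0)$. On the right, the first term has mean zero, and the second converges to $\E\int_0^T\!\int p\,\Delta f(X)$ by \eqref{H2}. In the third term, $Y_{t,\eps}$ may be omitted by \eqref{rem} and \eqref{Ysmall}. The increment of $W$ is independent of $X_t$ and has the law of $\sqrt\eps\,\xi$. By \eqref{rem}, Fatou's lemma applies in both directions, and (ii) follows.

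(iii) We expand \eqref{Psi} around $f=f(u)$ and use \eqref{EL}. This gives
\begin{equation}\label{second}
\frac2{s^2}\cR(u,s\xi)=\max_v\Big\{2\ip{\xi}{v}-\norm{v}_{(\ell)}^2+\frac2s\int mv-\frac2{s^2}\Big(P(f+sv)-P(f)-s\int gv\Big)\Big\},
\end{equation}
where $v$ ranges over the functions in $\Hs$ with $\underline f\le f+sv\le\overline f$. For these, $mv\le0$ pointwise, and the last bracket is non-negative.

Fix $\xi$ and a sequence $s\to0$ along which the upper limit of \eqref{second} is attained. The maximum is non-negative. So the maximisers $v_s$ are bounded in $\Hs$ and satisfy $\int|mv_s|=O(s)$. Along a subsequence, they converge weakly and almost everywhere to some $v\in\Hs$, which vanishes outside $A$.

Let $c_Q-b+st_{Q,s}$ be a minimising constant for $P(f+sv_s)$. We may assume that $t_{Q,s}\to t_Q\in[-\infty,\infty]$. Since $\int_Qg=0$, the last bracket in \eqref{second} equals
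\[
\sum_Q\int_QF\big(\theta-c_Q+s(v_s-t_{Q,s})\big)-F(\theta-c_Q)-sF'(\theta-c_Q)(v_s-t_{Q,s}).
\]
The integrand is non-negative. At points of $\Sigma$, the convex function $F$ has second derivative $\lambda$ near $\theta-c_Q$. There, the lower limit of $2/s^2$ times the integrand is at least $\lambda(v-t_Q)^2$. By Fatou's lemma, the upper limit of \eqref{second} is at most $2\ip{\xi}{v}-\cE(v)$. As $\cE$ is quadratic, this is at most the supremum in the statement. Taking expectations, which is justified by \eqref{rem}, proves (iii).

(iv) The field $U$ of \eqref{U} is smooth, because $\nu$ has compact support. For $t\in\R$, the function $v=t\psi U$ is therefore admissible in \eqref{second} once $s$ is small, and $mv=0$. We have $\E[\xi U]=q(\ell)$ and, by stationarity, $\E[U\nabla U]=0$. Fatou's lemma and \eqref{U} give
\[
\Glo(u)\ge\E\big[2t\ip{\xi}{\psi U}-t^2\norm{\psi U}_{(\ell)}^2\big]\ge q(\ell)\Big(2t\int\psi-t^2\norm{\psi}_{(\ell)}^2\Big).
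\]
Optimising over $t$ finishes the proof.
\end{proof}

\end{document}
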